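# Enumerating Weighted Voting Games with Polynomial Delay and Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of listing all canonical weighted voting games on $n$ players, and its use for finding a game whose power index is closest to a target. De Keijzer, Klos and Zhang gave an output-polynomial algorithm that spends $O^*(8^n)$ time per game and $O^*(2^{n^2+2n})$ time in total. We give a deterministic algorithm whose delay and working space are both polynomial in $n$. Its total time is $O^*(2^{n^2-n}/(n!)^2)$, which is the number of games up to a polynomial factor. With exponential space, we solve the design problem exactly within the same time bound.

## 1 Introduction

In a weighted voting game, a coalition wins when the weights of its members reach a quota. A player's power need not be proportional to its weight, so the designer of a voting rule must search for weights that produce a desired distribution of power. An exact method is to enumerate all games and keep the best one.

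A game can be written down with polynomially many bits, so one would like to spend polynomial time on each game and to use polynomial memory. The obstacle is the removal of duplicates. Deciding whether two weight vectors describe different games is NP-hard, and polynomial memory cannot hold even a table of all coalitions. In this paper we show that both goals can nevertheless be met.

### 1.1 Contributions

- We enumerate the canonical weighted voting games with polynomial delay and polynomial space. This is the main result (Theorem 1).
- We solve the design problem for the Banzhaf and Shapley–Shubik indices in polynomial time per game, including the computation of the indices (Theorem 2).
- For the analysis, we prove estimates on the null vectors of random sign matrices modulo integers (Theorem 3). Probability serves only as a counting device.

### 1.2 Related work

De Keijzer, Klos and Zhang [1] enumerate the games by adding one minimal winning coalition at a time. The games are also the cells of an arrangement of $2^n$ hyperplanes, so reverse search [2, 3] applies, at a cost per cell that is at least linear in the number of hyperplanes. Brysiewicz, Eble and Kühne [4] count such cells using symmetry, and Gowda [5] has enumerated the ten-player games. We know of no earlier algorithm with a subexponential bound on the time per game. The number of threshold functions is $(2+o(1))\binom{2^n-1}{n}$; see Irmatov [6] and Xie [7]. Diakonikolas and Pavlou [8] prove hardness results for the design problem.

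Several of our tools adapt known ideas. Our chains are the no-broken-circuit sets behind Zaslavsky's formula [9]. Paying for difficult outputs with easy ones follows Goldberg [10], and solving subset sum by lattice reduction follows Lagarias and Odlyzko [11]. The comparison with a lazy random walk comes from Halász [12] and Kahn, Komlós and Szemerédi [13]. Counting concentrated vectors by choosing them at random is Tikhomirov's inversion of randomness [14], which Hu, Song and Wu [15] have brought to polynomial precision. We need modular versions, which we prove here.

### 1.3 Outline

Sections 2 and 3 give preliminaries and state the results. Section 4 represents games by chains of hyperplanes. Section 5 studies sign matrices. Section 6 presents and analyzes the algorithms, and Section 7 concludes.

## 2 Preliminaries

The game $[q;w_1,\dots,w_n]$, with $q,w_i\ge0$, has as its winning coalitions the sets of weight at least $q$. It is *canonical* if it has a representation with $w_1\ge\dots\ge w_n$. As in [1], $\mathcal G_{\mathsf{cwvg}}(n)$ is the set of these games, including the two constant ones.

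The notation $O^*$ hides factors polynomial in $n$ and the input length. Logarithms are binary and $|\cdot|$ is the Euclidean norm. An integer vector is *primitive* if its entries have gcd 1. We assume that $n$ is large, since small $n$ can be handled by brute force, and we omit inessential rounding. We use the following published results.

- **(T1)** Given a separation oracle for a polytope whose constraints each have polynomial bit size, one can find its lexicographically least point, or detect that it is empty, in polynomial time [16].
- **(T2)** The Smith normal form, with its unimodular multipliers, is computable in polynomial time [17].
- **(T3)** A Korkin–Zolotarev basis of a lattice in $\mathbb Z^m$ is computable in time $O^*(m^{O(m)})$ and polynomial space [18]. Its Gram–Schmidt lengths are at least $m^{-O(\log m)}$ times the length of a shortest nonzero vector [19].
- **(T4)** If $j$ of the reals $z_i$ exceed $\delta$ in absolute value, then a random sum $\sum\pm z_i$ lies in a given interval of length $2\delta$ with probability $O(j^{-1/2})$ [20].
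- **(T5)** Suppose that a polynomial-space enumeration algorithm, at every moment, has used time $O^*(i+1)$, where $i$ is its number of outputs so far. Then the same set can be enumerated with polynomial delay and polynomial space [21].

We also use *Odlyzko's bound* [22]. A vector in a given $r$-dimensional subspace is determined by $r$ of its coordinates. Hence a vector of $d$ independent coordinates, each with atoms of probability at most $1-\mu$, lies in that subspace with probability at most $(1-\mu)^{d-r}$.

## 3 The problem statement

The *enumeration problem* asks for exactly one weighted representation of each game in $\mathcal G_{\mathsf{cwvg}}(n)$. The *delay* is the longest time before the first output, between two consecutive outputs, or after the last. The *design problem* asks for a weighted voting game whose power index has least Euclidean distance to a given rational vector. Put
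$$T_n=2^{n^2-n}/(n!)^2 .$$

**Theorem 1.** *The enumeration problem has a deterministic algorithm with delay and space polynomial in $n$. Its total time is $O^*(T_n)$, and $|\mathcal G_{\mathsf{cwvg}}(n)|=\Omega(T_n)$.*

**Theorem 2.** *For the normalized Banzhaf index and the Shapley–Shubik index, the design problem can be solved in time $O^*(T_n)$ and space $O^*(2^n)$. It can also be solved in time $O^*(2^nT_n)$ and polynomial space.*

## 4 Voting game synthesis from chains

Let
$$P=\{z\in\mathbb R^{n+1}: 1=z_1>z_2>\dots>z_n>0,\ |z_0|<n+1\},$$
and let $H_1,\dots,H_{2^n}$ be the hyperplanes $z_0\pm z_1\pm\dots\pm z_n=0$, in lexicographic order. A point of $P$ on none of them represents the game with weights $z_1,\dots,z_n$ and quota $\max\{0,(z_1+\dots+z_n-z_0)/2\}$. Every canonical game arises in this way, by perturbing a representation. So the games correspond bijectively to the regions into which the hyperplanes cut $P$.

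**Definition 1 (Chain, vertex).** Put $F_0=\{z_1=1\}$. A *chain* is a sequence $j_1>\dots>j_r$, with $r\ge0$, such that each $F_i=F_{i-1}\cap H_{j_i}$ has dimension $n-i$, meets $P$, and differs from $F_{i-1}\cap H_l$ for all $l<j_i$. If $r=n$, the chain is *full* and the point $F_n$ is its *vertex*.

### 4.1 Synthesizing weighted representations

**Lemma 1.** *There is a bijection from chains to games such that a representation of the game is computable with polynomially many scans through the hyperplanes, polynomial work per scanned hyperplane, and polynomial space. For a full chain with vertex $z$, it suffices to scan the hyperplanes through $z$. In that case $z$ lies in the closure of the game's region, and player $n$ is not a dummy.*

*Proof.* Let $F$ be an intersection of $F_0$ with some of the hyperplanes. A *cell* of $(F,j)$ is a component of $F\cap P$ after removing those $H_l$, $l<j$, that do not contain $F$. Order points lexicographically, comparing $z_n$ first.

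*A distinguished point.* Let $C$ be a cell of dimension $d$. Let $p_0$ be the least point of $\overline C$, and let $K_1$ be the tangent cone there. For $i=1,\dots,d$, let $p_i$ be the least vector of maximum norm 1 in $K_i$. Let $K_{i+1}$ be the tangent cone of $K_i$ at $p_i$, intersected with $\{y_l=0\}$, where $l$ is the first nonzero coordinate of $p_i$.

The cone $K_i$ has dimension $d-i+1$, and $p_1,\dots,p_d$ span the directions of $F$. Each $p_i$ is a vertex of a system with integer coefficients bounded by $n+1$, and (T1) finds it. Put $\mathrm{pt}(C)=\sum_i\epsilon^ip_i$, for a fixed, sufficiently small $\epsilon=2^{-\mathrm{poly}(n)}$. The sign of any constraint at this point is the sign of its first nonzero term. Therefore:

- $\mathrm{pt}(C)$ lies in $C$, and on no hyperplane that does not contain $F$.
- If we add a constraint that $\mathrm{pt}(C)$ satisfies, then each $p_i$ in turn stays feasible, so the point is unchanged.

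*The bijection.* Passing from $(F,j)$ to $(F,j+1)$ changes the cells only if $F\cap H_j$ is a new hyperplane of $F$ that meets $P$. In that case, each cell of $(F\cap H_j,j)$ splits one cell $C$ in two. One half keeps the point $\mathrm{pt}(C)$. The other half, $C^+$, contributes the new point $\mathrm{pt}(C^+)$. By induction on $j$, the following rule therefore maps the chains bijectively to the distinguished points of the regions.

Start with $y_r=\mathrm{pt}(F_r\cap P)$. For $i=r,\dots,1$, take the cell $C$ of $(F_{i-1},j_i)$ containing $y_i$, split it by $H_{j_i}$, and put $y_{i-1}=\mathrm{pt}(C^+)$. Output $y_0$. A cell is stored as a point and an index, and one scan provides its separation oracle.

*Full chains.* Assume inductively that $z$ is the least point of $\overline C\cap H_{j_i}$. By convexity, at most one closed half of $C$ contains smaller points. If one does, it contains $\mathrm{pt}(C)$, and the constraints through $z$ tell us which half it is. If neither does, then $p_0=z$, and $\mathrm{pt}(C)$ depends only on those constraints. In both cases $z$ is the least point of $\overline{C^+}$, so $y_{i-1}$ depends only on the constraints through $z$.

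Thus $z$ is the least point of the closure of the final region, and $z_n>0$. If player $n$ were a dummy, that closure would contain a point with last coordinate 0. ∎

### 4.2 The number of chains

**Lemma 2.** *There are $O^*(T_n)$ chains, of which $O^*(2^{-n}T_n)$ are not full. The latter, together with their games, can be listed in time $O^*(T_n)$ and polynomial space.*

*Proof.* The $2^nn!$ signed permutations of $z_1,\dots,z_n$ permute the $H_j$. They act simply transitively on the regions of the $n^2$ walls $z_i=0$ and $z_i=\pm z_j$. A subspace of dimension $d$ meets at most $(n^2+1)^d$ of these regions. By symmetry, the number of chains of length $r$ is at most
$$\binom{2^n}{r}\frac{(n^2+1)^{n+1-r}}{2^nn!}.$$
This gives both counts.

List the non-full chains depth first. To test whether $j$ extends a chain ending in $F$, check that $F\cap H_j$ is a hyperplane of $F$ meeting $P$. Then scan $l=j-1,j-2,\dots$ until $F\cap H_l=F\cap H_j$. The scans belonging to one such intersection have total length at most $2^n$, and they yield one new chain. So each chain costs $O^*(2^n)$. ∎

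It remains to list the full chains at polynomial cost each.

## 5 Structural properties of sign matrices

We fix the parameters
$$k=\lceil2\sqrt n\rceil,\quad s=n^{0.6},\quad m_1=n^{0.65},\quad m_2=n^{0.8},\quad m_3=n^{0.97},$$
$$R=2^{n^{0.01}},\quad Y=2^{n^{0.2}},\quad Q=2^{n^{0.7}},\quad \tau=2^{n^{0.96}}.$$
Let $q_0$ be the largest power of 3 not exceeding $2^{n-s}$. An integer is *smooth* if its prime factors are at most $Y$. A modulus is *admissible* if it divides $q_0$, or is smooth and at most $Q^2$.

From now on, $B$ is an $n\times n$ matrix with entries $\pm1$. In probabilities, its top left $k\times k$ *corner* is fixed arbitrarily and the other entries are independent and uniform. An event is *negligible* if it has probability $2^{-\omega(n)}$. Since $k^2=O(n)$, negligibility may be proved for fully uniform $B$.

For a row $b$ of $B$, write $v(b)=\sum_{b_i=1}v_i$. Write $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$.

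**Definition 2 (Dense, flat, tied, null, block).** Let $v\in\mathbb Z^n$ and let $q$ be a modulus. Let $\rho_q(v)$ be the largest probability of a residue for a uniformly random subset sum of $v$. Put $\|r\|^2=\sum_i\langle rv_i/q\rangle^2$. Modulo $q$, the vector $v$ is

- *dense* if, for each prime $p\mid q$, at least $n^{0.95}$ entries are not divisible by $p$;
- *flat* if $\|r\|^2\ge n^{0.9}$ for all $r\not\equiv0$;
- *tied* if $v(b)$ takes at most three values modulo $q$ over the rows $b$;
- *null* if $\gcd(q,v_1,\dots,v_n)=1$ and $Bv\equiv0\pmod{2q}$.

A set $I$ of coordinates is a *block* if no nonzero integer vector $y\in[-R,R]^I$ has $v\cdot y\equiv0\pmod q$.

For a null vector, every $v(b)$ is congruent to $\frac12\sum v_i$, so $v$ is tied. The class of $v$ modulo $q$ leaves at most two possibilities for this common value.

**Theorem 3.** *Outside a negligible event, a nonsingular $B$ has the following properties.*

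- *(a) Modulo an admissible $q$, every dense tied $v$ is flat and has $\rho_q(v)\le3/q$.*
- *(b) If $v$ is dense and tied modulo $q_0$ and $m\in\{m_2,m_3\}$, then any $2m$ coordinates contain a block of size $m$.*
- *(c) Every null vector modulo any $q\ge Q$ has a block of size $m_1$.*
- *(d) Suppose that all null vectors, for all moduli, are dense. If $Bv\equiv0\pmod t$ and $\gcd(t,v_1,\dots,v_n)=1$, then $\sum_i\log\gcd(t,v_i)\le n^{1.9}$.*

We first prove two counting lemmas.

### 5.1 Counting concentrated vectors

**Lemma 3.** *Let $\zeta\in\mathbb Z^d$ have independent coordinates whose atoms modulo every prime have probability at most $1-\mu$. Let $E\subseteq\mathbb Z/q$ have density $\eta$, and let $\alpha\ge2(1-\mu)^{d-r}\log q$. Then the fraction of $v\in(\mathbb Z/q)^d$ with $\Pr(\zeta\cdot v\in E)\ge\alpha$ is at most $(2\eta/\alpha)^r$.*

*Proof.* Take independent copies $\zeta_1,\dots,\zeta_r$. Consider the event that they are linearly independent modulo every prime $p\mid q$ and that all $\zeta_i\cdot v$ lie in $E$. For each $v$ being counted, this has probability at least $(\alpha/2)^r$, by Odlyzko's bound. For uniform $v$, linear independence makes $(\zeta_i\cdot v)_i$ uniform, so the probability is at most $\eta^r$. ∎

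**Lemma 4.** *Let $q$ be admissible and let $v$ be uniform in $(\mathbb Z/q)^n$.*

1. *$\Pr(v\text{ is dense and not flat})\le n^{-\Omega(n)}$.*
2. *If $q\mid q_0$, then $\Pr(v\text{ is dense and }q\rho_q(v)>3)\le n^{-\Omega(n)}$.*
3. *If $q\le Q^2$ and $3\le K\le3Y$, then $\Pr(v\text{ is dense and }q\rho_q(v)\ge K)\le K^{-n}n^{-\Omega(n)}$.*

*Proof.* (1) Suppose that $\|r\|^2<n^{0.9}$, where $r$ has additive order $q'>1$. Density gives $\|r\|^2\ge n^{0.95}/q'^2$, so $q'>n^{0.025}$. At least half of the coordinates have $\langle rv_i/q\rangle\le2n^{-0.05}$. For a fixed $r$ of such an order, each does so independently with probability $O(n^{-0.025})$. Sum over $r$ and over the set of coordinates.

(2) Let $h_I(y)$ be $q$ times the probability that a random subset sum over the coordinates $I$ equals $y$. Put $K_1=2^{n^{0.45}}$. Apply Lemma 3 with $\mu=1/2$, $\eta=1/q$, $\alpha=K_1/q$ and $r=s/4$, and sum over $I$ and $y$. Except with probability $2^{-\Omega(n^{1.05})}$,
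$$\max h_I\le K_1\quad\text{whenever }|I|\ge n-s/2. \tag{1}$$

Fix $I$ of size $n-s/4$, and put $\gamma_r=\prod_{i\in I}\cos^2(\pi rv_i/q)$. Obtain $I'$ by deleting $s/4$ random elements of $I$, a fraction $\theta\ge n^{-0.4}/4$. Jensen's inequality, Parseval's identity and (1) give
$$\sum_r\gamma_r^{1-\theta}\le\mathbf E_{I'}\,\frac1q\sum_yh_{I'}(y)^2\le K_1 .$$
By part 1 we may assume that $v$ is flat. Since $|\cos\pi x|\le e^{-\langle x\rangle^2}$, we then have $\gamma_r\le e^{-n^{0.9}}$ for $r\ne0$. Hence
$$\frac1q\sum_y(h_I(y)-1)^2=\sum_{r\ne0}\gamma_r\le\eta:=K_1e^{-\sqrt n/4}. \tag{2}$$

Now condition on any $v_I$ satisfying (2) and $\max h_I\le K_1$. The set $E=\{h_I>2\}$ has density at most $\eta$. If $h_{\{1,\dots,n\}}(y)>3$, then a random subset sum of the remaining $s/4$ coordinates lies in $y-E$ with probability at least $1/K_1$. By Lemma 3 with $r=s/8$, this happens for some $y$ with probability at most $q(2\eta K_1)^{s/8}=2^{-\Omega(n^{1.1})}$.

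(3) Let $v$ be dense with $q\rho_q(v)\ge K$, and let $N(u)$ count the $r$ with $\|r\|^2\le u$. Fourier inversion gives
$$K\le\sum_re^{-\|r\|^2}=\int_0^\infty N(u)e^{-u}\,du.$$
The values of $u$ with $u\le\ln q$ and $N(u)>1$ contribute at least $K-2\ge K/3$.

For such a $u$, choose $r\ne0$ with $\|r\|\le\sqrt u$. By density, the average of $\|jr\|^2$ over $j$ is at least $n^{0.95}/20$. The sequence $\|jr\|$ starts at 0 and moves in steps of at most $\sqrt u=O(n^{0.35})$. So it visits $[4i\sqrt u,(4i+1)\sqrt u]$ for every $i<L:=n^{0.05}$. The translates of $\{r':\|r'\|\le\sqrt u\}$ by these $L$ multiples are disjoint, by the triangle inequality. Thus $N(16L^2u)\ge LN(u)$.

Put $\mu=1/(640L^2)$. Let each $\zeta_i$ be $\pm1$ with probability $\mu/2$ each, and 0 otherwise. Since $1-\mu+\mu\cos2\pi x\ge e^{-40\mu\langle x\rangle^2}$,
$$q\Pr(\zeta\cdot v=0)\ge\int_0^\infty N(16L^2u)e^{-u}\,du\ge LK/3 .$$
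Lemma 3 applies with $r=n-O(n^{0.8})$ and bounds the fraction of such $v$ by $(6/(LK))^r$. This suffices, because $K^{n-r}=2^{O(n)}$. ∎

### 5.2 Proof of Theorem 3

Take $B$ fully uniform. A fixed $v$ is tied with probability at most $q^3(3\rho_q(v))^n$.

(a) Let $q$ be the least admissible modulus with a dense tied $v$ such that $q\rho_q(v)>3$. For a prime $p\mid q$, minimality gives $\rho_q(v)\le\rho_{q/p}(v)\le3p/q$. So $q\rho_q(v)$ is at most 9 if $q\mid q_0$, and at most $3Y$ otherwise. Sum over $q$ and over dyadic ranges of $q\rho_q(v)$, using Lemma 4. The total probability is $2^{O(n)}n^{-\Omega(n)}$.

The same union bound now gives a general principle:

$(*)$ For each admissible $q$, fix a set of density $2^{-\omega(n)}$ in $(\mathbb Z/q)^n$, uniformly in $q$. Outside a negligible event, none of these sets contains a dense tied vector.

Flatness follows from $(*)$ and Lemma 4(1).

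(b) Suppose that $I$ is a block of size less than $m$ and $I\cup\{j\}$ is not a block. Then $v_I$ leaves at most $(2R+1)^{m+1}$ possibilities for $v_j$, since each relation has at most $R$ solutions. Taking a maximal block among the $2m$ coordinates, we see that the violating vectors have density at most $4^n((2R+1)^{m+1}/q_0)^m$. Apply $(*)$.

(c) We first show that a null vector of a nonsingular $B$ always satisfies
$$\rho_q(v)\le q^{-1/(2\log n)}. \tag{3}$$
Let $I$ be a maximal set with distinct subset sums modulo $q$, so that $\rho_q(v)\le2^{-|I|}$. Every other $v_j$ is congruent to a $\{0,\pm1\}$-combination of $v_I$. Substitute these combinations into the rows of $B$. We obtain vectors of length at most $n^2$ that span $\mathbb Q^I$ and lie in the lattice $\{y\in\mathbb Z^I:v\cdot y\equiv0\}$, which has index $q$. Hadamard's inequality gives $q\le n^{2|I|}$, proving (3).

As in (b), at most $2^nq^{m_1}(2R+1)^{(m_1+1)n}$ classes modulo $q$ have no block of size $m_1$. A class satisfying (3) contains a null vector with probability at most $2q^{-n/(2\log n)}$. The sum over $q\ge Q$ is negligible.

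(d) Either $t$ is even and $v$ is null modulo $t/2$, or $t$ is odd and $2v$ is null modulo $t$. So it suffices to prove the bound $n^{1.85}$ for a null vector modulo $q$. Since $q\mid\det B$, we have $q\le n^{n/2}$. Write $q$ as a product of at most $n^{0.3}\log n$ smooth factors $q'\le Q^2$ and at most $n^{0.8}\log n$ primes $p>Y$. The gcd with $q$ is at most the product of the gcds with these factors.

For $u$ uniform modulo $q'$,
$$\mathbf E\gcd(q',u)^{1/2}\le\prod_{p\mid q'}(1-p^{-1/2})^{-1}=2^{O(n^{0.35})}.$$
By Markov's inequality and $(*)$, each smooth factor contributes at most $n^{1.4}$ to the sum.

Each prime $p>Y$ contributes at most $n\log^3n$. Otherwise some nonzero kernel vector modulo $p$ has more than $z=n\log^3n/\log p$ zeros. Choose one with minimal support $I$. It is determined up to scaling by $|I|-1$ rows. By (3), the other rows annihilate it with probability at most $p^{-z/(2\log n)}=2^{-n\log^2n/2}$. There are at most $n^{n/2}4^n$ choices of $p$, $I$ and the rows, so this event is negligible. Adding the contributions proves (d). ∎

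### 5.3 Exceptional matrices

Two matrices are *isomorphic* if they differ by permuting and negating rows and columns. A matrix is *rigid* if its only nontrivial automorphism negates all rows and columns. A nonsingular $B$ is *typical* if (a)–(d) hold for every matrix isomorphic to $B$ or $B^{\mathsf T}$. Being nonsingular but not typical is negligible.

We define three more events for nonsingular $B$:

- $\mathcal N$: for some modulus, $B$ or $B^{\mathsf T}$ has a null vector that is not dense.
- $\mathcal N_3$: the same, for the modulus 3.
- $\mathcal S$: for some $y\in\mathbb F_3^n$ with between 2 and $n^{0.95}$ nonzero entries, $By$ or $yB$ has no zero entry or has at most two nonzero entries.

**Lemma 5.** *We have*
$$\Pr(\mathcal N)\le2^{-n+O(n^{0.95}\log n)},\qquad\Pr(\mathcal N_3)\le(3/8)^{n-o(n)},\qquad\Pr(\mathcal S)\le(3/4)^{n-o(n)}.$$
*Moreover, $B$ is non-rigid with probability at most $2^{-n+o(n)}$.*

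*Proof.* In $\mathcal N$, a null vector has a support $I$ of size less than $n^{0.95}$ modulo some prime $p$. This prime divides a nonzero minor of order $|I|$, so $p\le n^{|I|}$. After replacing $-1$ by 0, the columns in $I$ and the all-ones column are dependent modulo $p$. Apply Odlyzko's bound to the $n-k$ fully random rows, and sum over $I$ and $p$.

If $y\in\mathbb F_3^n$ has $j$ nonzero entries, a random row annihilates it with probability $(1+2(-1/2)^j)/3$. This lies in $[1/4,1/2]$ for $j\ge2$, and it is at most $3/8$ for $j\ge3$. A nonsingular $B$ has no kernel vector modulo 3 with $j\in\{1,2\}$. Summing over the $2^{o(n)}$ vectors $y$ bounds $\mathcal N_3$ and $\mathcal S$.

Finally, consider an automorphism that moves $j\ge2$ rows and at most $j$ columns; the other case is symmetric. All unmoved rows and columns receive a common sign, unless $j=n$. So there are $(2n)^{O(j)}$ possibilities. Each determines at least $j/2$ rows from the others, which has probability at most $2^{-j(n-k)/2}$. Sum over $j$. ∎

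**Lemma 6.** *If every $n^{0.95}$ columns of $B$ are linearly independent, then a unit vector $z$ with $|Bz|\le n/\tau$ has more than $n^{0.95}$ entries exceeding $1/\tau$ in absolute value. Moreover, with probability $1-o(1)$, $B$ is nonsingular and the operator norm of $B^{-1}$ is at most $\tau^2$.*

*Proof.* Suppose that the set $I$ of such entries has size at most $n^{0.95}$. Then $|z_I|\ge1/2$ and $|Bz_I|\le2n^2/\tau$. But the columns in $I$ have Gram determinant at least 1 and singular values at most $n$. Hence $|Bz_I|\ge n^{-|I|}/2$, a contradiction.

By Odlyzko's bound, the hypothesis holds for $B$ and $B^{\mathsf T}$ with probability $1-o(1)$. If the least singular value is then below $\tau^{-2}$, more than $n^{0.95}$ rows lie within $1/\tau$ of the span of the others. For a given row, condition on the others and fix a unit normal to them. If the row is that close, the normal has more than $n^{0.95}$ large entries, so (T4) bounds the probability by $O(n^{-0.47})$. Markov's inequality finishes the proof. ∎

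## 6 Solving the enumeration and design problems

### 6.1 Preliminary considerations

A *basis* is a set of $n$ hyperplanes whose intersection meets $P$ in a single point $z$. Its *pivot* is coordinate 0 if $|z_0|\ge|z|/\tau^3$, and coordinate 1 otherwise. Write the normals as rows and move the pivot column to the front. This gives a matrix $A=(c\ B)$ with $B$ nonsingular. We consider it up to signed permutations of the rows of $A$ and of the columns of $B$.

Conversely, the bases belonging to $(c\ B)$ can be found in polynomial time. Choose a column to be coordinate 0, and negate rows to make it all ones. Choose a sign for the kernel vector. Negate and sort the other columns so that their kernel entries become positive and strictly decreasing, if possible. Keep the distinct outcomes in which $c$ is the pivot column. Call $c$ *active* if there is one.

Every basis is therefore obtained exactly once if we take one $B$ from each isomorphism class and one $c$ from each orbit of $\mathrm{Aut}(B)$. We process all $c$ for one $B$ together, as a *batch*.

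**Definition 3 (Neighbours).** Sign vectors $x$ and $c$ are *neighbours* if $xB^{-1}c=\pm1$ and neither $x$ nor $-x$ is a row of $B$.

The neighbours of $c$ describe exactly the further hyperplanes through the vertex. With polynomially many scans through them, we can test whether a basis is a chain and apply Lemma 1. A column *known* to have no neighbours thus costs polynomial time. Our task is to certify this for nearly all columns at once. The following search procedure will be used repeatedly.

**Lemma 7.** *Let $Z$ be a subcube of $\{\pm1\}^n$, and let $v,b,q$ have polynomial bit size. The $x\in Z$ with $v\cdot x\equiv b\pmod q$ can be listed in polynomial space and time $O^*(|Z|)+n^{O(m)}$. The time drops to $O^*(2^{-m}|Z|)+n^{O(m)}$ if the free coordinates of $Z$ contain a block of size $m$.*

*Proof.* For each set $I$ of $m$ free coordinates, apply (T3) to $\{y\in\mathbb Z^I:v\cdot y\equiv0\}$. If $I$ is a block, all Gram–Schmidt lengths exceed $2\sqrt m$. Given such a basis, each coset contains at most one sign vector, and nearest-plane rounding finds it. So we need only enumerate the coordinates outside $I$. If no such basis is found, search $Z$ exhaustively. ∎

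### 6.2 A structural property of neighbours

Let $w(c)=(w_0,w')$ and $a(x)=(a_0,a')$ be the primitive integer vectors with
$$Bw'=-w_0c,\qquad a'B=-a_0x,\qquad w_0,a_0>0 .$$
Then $w'$ is tied for $B$, and $a'$ is tied for $B^{\mathsf T}$, modulo every $q$.

The integer vectors orthogonal to all rows of $A$ except the $i$th form a lattice of rank two. Let $\delta_i(c)$ be its covolume. Define $\delta_j(x)$ in the same way from the transposed matrices.

**Definition 4 (Short, regular, sparse).**

- The column $c$ is *short* if $|w|^2\le\tau^5\max_i\delta_i(c)$. The row $x$ is *short* if $|a|^2\le\max_j\delta_j(x)$.
- The vector $a$ is *regular* if $\max(a_0,|a_i|)/\gcd(a_0,a_i)\ge|a|/\tau^2$ for some $i\ge1$. The same definition applies to $w$.
- The row $x$ is *sparse* if $3\nmid a_0$ and $a'$ is not dense modulo 3.

All three properties can be tested in polynomial time.

**Lemma 8.** *If $x$ and $c$ are neighbours, and $a(x)$ and $w(c)$ are regular, then $x$ or $c$ is short.*

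*Proof.* Form $M$ by adding $(xB^{-1}c,\ x)$ to $A$ as row 0. Then $Mw=0$ and $aM=0$. Let $i$ witness the regularity of $a$, and extend $w$ to a basis $w,y$ of the $i$th lattice. The integer vector $My$ is nonzero, supported on $\{0,i\}$, and orthogonal to $a$. So $|My|\ge|a|/\tau^2$. As $M$ has norm at most $n+1$,
$$\delta_i(c)=|w|\operatorname{dist}(y,\mathbb Rw)\ge\frac{|w|\,|a|}{(n+1)\tau^2}.$$
The same bound holds for some $\delta_j(x)$. If neither vector were short, we would have $|w|>\tau^3|a|/(n+1)>\tau|w|/(n+1)^2$, which is false. ∎

Next take the Smith form $B=U\operatorname{diag}(d_1,\dots,d_n)V$, and put $D=d_n/d_{n-1}$. Let $v$ be the last column of $V^{-1}$ and $u$ the last row of $U^{-1}$. Since $B$ has rank one modulo 2, $d_{n-1}$ is even, so $v$ is null modulo every divisor of $D$. Also,
$$d_{n-1}B^{-1}c\equiv v\,(u\cdot c)/D\pmod{\mathbb Z^n}.$$
Let $t(c)$ be the denominator of $(u\cdot c)/D$. It follows that
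$$w_0\mid t(c)\,d_{n-1},\qquad\text{and}\qquad t(c)\mid x\cdot v\ \text{ for every neighbour $x$ of $c$.} \tag{4}$$

**Lemma 9.** *Let $B$ be typical and outside $\mathcal N$. Then all $a(x)$ and $w(c)$ are regular, and every active $c$ with $t(c)<Q^2$ is short.*

*Proof.* By Theorem 3(d), $\gcd(a_0,a_i)\le\tau/2$ for all but $2n^{0.94}$ indices $i$. This gives regularity if $a_0\ge|a|/\tau$. Otherwise Lemma 6, applied to $a'/|a'|$, gives more than $n^{0.95}$ indices with $|a_i|\ge|a|/(2\tau)$, and one of them has small gcd. The argument for $w$ is the same.

For the second claim, choose a primitive combination $b$ of the last two rows of $U^{-1}$ with $b\cdot c=0$. Then $bA\equiv0\pmod{d_{n-1}}$. By Theorem 3(d), some $i$ has $\gcd(d_{n-1},b_i)\le\tau$. For a basis $w,y$ of the $i$th lattice, $Ay$ is a nonzero multiple of the $i$th unit vector, so $|Ay|\ge d_{n-1}/\tau$. Hence $\delta_i(c)\ge|w|d_{n-1}/((n+1)\tau)$. Since $c$ is active, (4) gives $|w|\le\tau^3w_0\le\tau^3Q^2d_{n-1}$. So $|w|^2\le\tau^5\delta_i(c)$. ∎

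### 6.3 Processing a batch

We group the columns so that, within a group, (4) lets us search for neighbours with Lemma 7.

A *smooth key* is a smooth divisor of $D$ in $[Q,Q^2]$. Let $\lambda(B)$ be their number. After removing the smooth part of $D$ by trial division, we split the rest using gcds with each $t(c)$ in turn. In time $O^*(2^n)$ this gives fewer than $n$ pairwise coprime factors, each exceeding $Y$, such that the non-smooth part of every $t(c)$ is a product of them. A *rough key* is a divisor of $D$ that is at least $Q$ and is a product of at most $\lceil\sqrt n\rceil$ of these factors, with repetition. There are at most $2^s$ rough keys.

If $t(c)\ge Q^2$, then its smooth part or its non-smooth part is at least $Q$, so some key divides it. Group these columns by the least smooth key dividing $t(c)$. Put those with no smooth key in one further group, whose keys are all the rough keys.

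To *treat* an active $c$ that is least in its $\mathrm{Aut}(B)$-orbit, we output the games of those of its bases that are chains. Other columns are skipped. *Quick* treatment assumes that there are no neighbours. *Slow* treatment scans them by Lemma 7, with vector $w'$, modulus $q_0$ and $m=m_3$. Let $X$ be the set of short rows that are not sparse.

**Algorithm 1 (Batch for $B$).**

1. Check the conclusion of Lemma 9 by running through all $x$ and then all $c$. If it fails, treat every column slowly and stop.
2. Treat slowly each active column that is short or has a sparse neighbour. Call the other active columns *ordinary*.
3. For each group, call $\mathrm{Split}(\{\pm1\}^n)$.

$\mathrm{Split}(Z)$:

4. Run through the $x\in X$ for which a key of the group divides $x\cdot v$, using Lemma 7 with $m=m_1$. For each, search $Z$ for a neighbour that is an ordinary column of the group, using Lemma 7 with vector $a'$, modulus $q_0$ and $m=m_2$.
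5. If none is found, treat the group's ordinary columns in $Z$ quickly.
6. Otherwise, if $|Z|\le\tau$, treat them slowly. If $|Z|>\tau$, call Split on the two halves of $Z$.

No set of rows or columns is stored; membership is recomputed when needed. Sparse rows have the form $yB$ modulo 3 with $y$ of small support, so they can be listed in time $2^{o(n)}$. Outside $\mathcal S$ they are rows of $B$ up to sign, and the test for sparse neighbours is omitted.

By Lemma 8 and (4), line 4 examines every neighbour of an ordinary column of the group. The algorithm is therefore correct for every nonsingular $B$. It uses polynomial space.

**Theorem 4.** *There is an isomorphism invariant $\varepsilon(B)\le2^{n+o(n)}$ with the following properties, where $\lambda=\varepsilon=0$ for singular $B$.*

1. *Apart from the orbit tests, Algorithm 1 takes time $O^*(2^n(1+\lambda+\varepsilon))$.*
2. *$\mathbf E\,\varepsilon\le2^{-s}$ and $\mathbf E\,\lambda=O(n^{0.7})$.*
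3. *If $B$ is rigid, $\varepsilon<1$ and $\|B^{-1}\|\le\tau^2$, then the batch outputs at least $2^{n-2}$ games.*

*Proof.* (1) Let $\kappa$ be the number of columns with a neighbour in $X$. Every call of Split that finds a neighbour contains such a column of its own group. So there are $O(n\kappa)$ calls besides the $\lambda+1$ initial ones, and line 6 treats at most $\kappa\tau$ columns. Within a group, the sizes $|Z|$ sum to at most $(n+1)2^n$.

In particular, the time is always at most $4^{n+o(n)}$. If $B$ is not typical or lies in $\mathcal N_3$, we set $\varepsilon=2^{n+o(n)}$.

For all other $B$, each $x\in X$ has $a'$ dense modulo 3. Indeed, either $3\nmid a_0$ and $x$ is not sparse, or $3\mid a_0$ and $2a'$ is null modulo 3. By Theorem 3(a), $x$ has $O(2^s)$ neighbours, so $\kappa=O(2^s|X|)$. Theorem 3(b) and (c) supply the blocks needed in line 4. Listing the rows costs $O^*((\lambda+1+\kappa)2^{n-m_1+s})$ in total, and searching for their neighbours costs $O^*(Q^22^s|X|2^{n-m_2})$.

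A slow column with $w'$ dense modulo 3 costs $O^*(2^{n-m_3})$. Any other column is $By$ modulo 3 with $y$ of small support. There are $2^{o(n)}$ of these, each costing $O^*(2^n)$. Outside $\mathcal S$ they are columns of $B$ up to sign, and hence inactive. On $\mathcal S$, the columns with a sparse neighbour may be numerous, and we account for them below.

To do so, we make one adjustment to line 2. Suppose that $c$ has a sparse neighbour but is not short. By Lemma 8, its remaining neighbours lie in $X$. We therefore count $c$ as ordinary too, and on $\mathcal S$ we let quick treatment scan the $2^{o(n)}$ sparse rows. Only short columns are then treated slowly in line 2. Correctness and the preceding bounds are unaffected, and the extra cost on $\mathcal S$ is $2^{n+o(n)}$. From now on, Algorithm 1 means this version.

Let $\sigma$ be the number of short columns with $w'$ dense modulo 3. By Lemma 9, line 1 can stop the algorithm only on $\mathcal N$. So we may take
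$$\varepsilon=2^{o(n)}\mathbf 1_{\mathcal S}+2^{n-m_3}\mathbf 1_{\mathcal N}+2^{-m_3}\sigma+2^{O(s)-m_1}|X| . \tag{5}$$

(2) A rank-two lattice of covolume $\delta$ has $O(K)$ primitive vectors of squared length at most $K\delta$, for $K\ge1$. This is because two non-parallel ones make an angle with sine at least $1/K$.

Choose $c$ uniformly, and condition on all rows of $A$ except the $i$th. There are then $O(\tau^5)$ possible vectors $w$ that make $c$ short through $\delta_i$. For typical $B$, only those with $\rho_{q_0}(w')\le3/q_0$ count towards $\sigma$. The $i$th row is orthogonal to one such vector with probability at most $3\cdot2^k/q_0$. Summing over $i$ and multiplying by $2^n$ bounds the expectation of $\sigma$, on the matrices covered by (5), by $\tau^52^{O(s)}$. The transposed argument bounds that of $|X|$ by $2^{O(s)}$. With Lemma 5, this gives $\mathbf E\,\varepsilon\le2^{-s}$.

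Now let $q$ be a smooth key of a typical $B$ outside $\mathcal N$. The unit multiples of $v$ give $\varphi(q)$ flat classes containing null vectors. For a fixed flat vector, Fourier inversion shows that each row takes a prescribed value with probability at most $1/q+e^{k-n^{0.9}}\le(1+1/n)/q$. The expected number of flat classes containing a null vector is therefore at most $2e$. Hence
$$\mathbf E\,\lambda\le\sum_{q\le Q^2}\frac{2e}{\varphi(q)}+o(1)=O(n^{0.7}).$$

(3) If $\varepsilon<1$, then $B$ is typical and outside $\mathcal N$ and $\mathcal S$, and $\sigma,\kappa\le2^{o(n)}$. By Lemmas 8 and 9, only $2^{o(n)}$ columns have a neighbour.

Each condition $w_i=0$ or $w_i=\pm w_j$, for distinct $i,j\ge1$, has the form $y\cdot c=0$. Here $y$ is a primitive multiple of $e_iB^{-1}$ or of $(e_i\mp e_j)B^{-1}$. The vector $yB$ has at most two nonzero entries. So $y$ is tied for $B^{\mathsf T}$, and it is dense modulo 3 because $\mathcal S$ fails. By Theorem 3(a), each condition excludes $O(2^s)$ columns.

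Every remaining column has $w_0\ge|w|/\tau^3$, because $\|B^{-1}\|\le\tau^2$. Taking it as coordinate 0 gives a basis with no other hyperplane through its vertex, and such a basis is a chain. The orbits of $\mathrm{Aut}(B)$ are the pairs $\pm c$, so at least $2^{n-2}$ games are output. ∎

### 6.4 The algorithm

We must still generate one $B$ per isomorphism class, in an order that produces games steadily.

Call $B$ *sorted* if its last $n-k$ rows begin with $+1$ and are in lexicographic order of their first $k$ entries, and the same holds for its columns. Every class contains a sorted matrix. Sorted matrices can be generated with polynomial delay, one corner after another. The *representative* of a class is its first sorted matrix in this order. Call $B$ *promising* if it is nonsingular, $\|B^{-1}\|\le\tau^2$ and $\lambda\le n$. This can be tested in time $2^{o(n)}$.

**Algorithm 2 (Enumeration for $n$ players).**

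1. Enumerate the games on $n-1$ players, appending a weight 0 to each.
2. Run Algorithm 1 on the promising representatives, corner by corner.
3. Run Algorithm 1 on the other nonsingular representatives.
4. Output the games of the non-full chains, omitting those in which player $n$ is a dummy.

By Lemma 1 and Section 6.1, every game is output exactly once.

*Proof of Theorem 1.* Let $\nu(B)$ count the signed permutations of the last $n-k$ rows and columns that make $B$ sorted. Let $\nu^*(B)$ be the maximum of $\nu$ over the class of $B$. At most $(2n)^{2k}\nu^*$ isomorphisms take $B$ to a sorted matrix. We list them in polynomial space by choosing the first $k$ rows and columns with their signs, and breaking ties in all ways. This recognizes representatives and performs the orbit tests.

For rigid $B$ the orbit tests are trivial. For non-rigid $B$ we add $(2n)^{2k}\nu^*+Q^2$ to $\varepsilon$. This pays for the tests and ensures that $1+\lambda\le\varepsilon$.

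*Sums over a corner.* Put $W=2^{n^2-k^2}/(2^{n-k}(n-k)!)^2$. For an isomorphism invariant $f$, double counting gives
$$\sum_{B\text{ sorted, with the given corner}}f(B)=W\cdot\mathbf E[\nu f]. \tag{6}$$
Suppose that $\nu^*>n^t$. Then, for some choice of $k$ rows and $k$ columns, more than $t$ of the other rows and columns repeat an earlier one, up to sign, in the chosen positions. So for $t\ge100k$,
$$\Pr(\nu^*>n^t)\le2^{k^2+1}n^{2k}(n^22^{1-k})^{t/2}\le2^{-kt/4}.$$
For $f\le4^n\nu^*$, the sum (6) is therefore at most $W(\Theta\,\mathbf Ef+2^{-n})$, where $\Theta=(2n)^{102k}=2^{o(s)}$. With Theorem 4 and Lemmas 5 and 6, we obtain for each corner:

- There are $O(W\Theta)$ sorted matrices, and testing them all takes time $2^{o(n)}W$.
- Their values of $\varepsilon$ sum to at most $2^{-s/2}W$.
- At least $W/2$ of them are promising and have $\varepsilon<1$ and $\nu^*\le n^{100k}$. The class of such a matrix contains at most $\Theta$ sorted matrices.

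*Step 2.* Let $p_j$ be the number of promising representatives with $\varepsilon<1$ in the first $j$ corners. A class that occurs in these corners has its representative there, so $p_j\ge jW/(2\Theta)$. These corners output at least $2^{n-2}p_j$ games, and they take time
$$O^*\big(2^np_j+2^{n-s/2}jW+2^{o(n)}jW\big)=O^*(2^np_j).$$

A fraction $1-o(1)$ of all sign matrices is promising with $\varepsilon<1$, and a class has at most $(2^nn!)^2$ members. So step 2 outputs at least $T_n/5$ games, which proves the lower bound in the theorem.

At any moment, at most one corner is unfinished. It costs $O^*(2^nW\Theta)\le2^{-4n+o(n)}T_n$. Step 1 has already output at least $T_{n-1}/5\ge4^{-n}T_n$ games, and these pay for it.

*Steps 3 and 4.* A rigid class has $(2^nn!)^2/2$ members. By Theorem 4(2), the sum of $1+\lambda$ over rigid classes is thus $O^*(2^{-n}T_n)$. The sum of $\varepsilon$ over all classes is at most $2^{k^2-s/2}W\le2^{-n}T_n$. So step 3 takes time $O^*(T_n)$. Step 4 does as well, by Lemma 2, since a dummy test costs $O^*(2^n)$. The outputs of step 2 pay for both.

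Summing over the at most $n$ levels of recursion, the time used at any moment is $O^*(i+1)$, where $i$ is the number of outputs so far. The space is polynomial. Now (T5) gives polynomial delay, and Lemma 2 gives the total time. ∎

### 6.5 Weighted voting game design

*Proof of Theorem 2.* Sort the target in non-increasing order. Both indices are non-increasing on canonical games, so by the rearrangement inequality it suffices to search these games. We skip games for which the index is undefined. Evaluating each index by brute force during the enumeration gives the polynomial-space bound.

For the faster bound, note that the raw Banzhaf index and the Shapley–Shubik index have the form $\sum_{S\text{ winning}}g(S)$, with $g(S)$ computable in polynomial time. The non-full chains can be evaluated directly, in total time $O^*(T_n)$.

For each chain of length $n-1$, sort the hyperplanes by where they cross its line, and store prefix sums of $g$ in both directions. This costs $O^*(2^n)$ per line. It gives the full chains extending the given chain, the hyperplanes through each vertex $z$, and the contribution of all coalitions whose hyperplane misses $z$. By Lemma 1, the game and the rest of its index then cost polynomial time per hyperplane through $z$.

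Summed over all full chains, the number of hyperplanes through the vertex is $O^*(T_n)$, because Algorithm 2 scans them all within that time. ∎

## 7 Conclusions & future work

The canonical weighted voting games can be listed deterministically with polynomial delay and polynomial space. Delay, space and total time are thus all optimal up to factors polynomial in $n$. The result is asymptotic: our parameters take effect only for very large $n$, and we have not implemented the algorithm.

For the design problem, Theorem 2 is optimal up to polynomial factors only among methods that inspect every game. We do not know whether an exact algorithm with running time $2^{o(n^2)}$ exists.
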